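\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{A Short Proof That Chain Monitoring Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal wants effort to be uniquely rationalizable in a team whose members
learn correlated binary states along a line. Ichihashi, Li, and Zou (2026) show
that the cheapest way to achieve this is to pay each agent for agreeing with her
left-hand neighbor. We give a short proof of their result. Every agent must be
paid more than twice her effort cost. An agent whose effort is secured before
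that of everyone to her right must also receive a premium that is superadditive
in her distance from the agents secured earlier. Adding these bounds gives the
cost of the chain. The proof solves no linear program and does not compare
elimination orders with one another.
\end{abstract}

\section{Introduction}

Specialized work is often easiest to check for a colleague who does something
similar. An organization can exploit this by paying workers when their findings
agree. But a colleague's report is a useful check only if that colleague has
worked. An organization that wants to rule out collective shirking must therefore
secure its members' incentives one after another. In what order should it do so,
and at what cost?

\citet{ilz2026}, henceforth ILZ, answer these questions in a model where tasks
lie on a line and the principal has expertise at its left end. Their main result
(their Proposition~1) is that a chain is optimal: the principal checks the
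nearest agent, who checks the next, and so on. If effort costs $c$, tasks are at
$0=t_0\le t_1\le\cdots\le t_n$, and correlation decays at rate $\lambda$, the
least cost of robust incentives is
\[
c\sum_{i=1}^n\bigl[1+e^{\lambda(t_i-t_{i-1})}\bigr].
\]

The difficulty is to show that no other contract does better. ILZ fix the order
in which agents eliminate shirking and solve a linear program for each agent.
The hard case is a ``sandwich,'' in which an agent has credible monitors on both
sides. They then compare sandwiches with chains and improve the order by repeated
exchanges.

We show that the cost of a sandwich never has to be computed. It is enough to
know that every agent is paid more than $2c$. We need a sharper bound only for
the agents who eliminate shirking before everyone to their right, and these
agents have credible monitors on one side only. They divide the line into
stretches, and an agent at the end of a stretch of length $d$ is paid more than
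$2c+c(e^{\lambda d}-1)$. Because $e^{\lambda d}-1$ is superadditive, her premium
over $2c$ covers the premiums that the chain pays on the whole stretch. This
proves the result for every team size and task profile, including profiles with
colocated tasks. ILZ's other structural result, that hierarchical monitoring is
without loss, follows as a corollary.

Bypassing the sandwich has a second benefit. The relaxed constraints that ILZ use
for that case do not always imply the bound derived from them
(Appendix~\ref{app:sandwich}). The proof given here does not depend on that step.

\paragraph{Related literature.}
The model, the theorem, and the chain contract are due to ILZ, and the chain
already appears in their working paper \citep{ilz2024}. Their proof is the only
one we know of. We borrow from it in two places. Our Lemma~\ref{lem:front} is a
direct version of their bound for an agent monitored from one side, and it uses
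the same two incentive constraints and the same averaging over distant signals
(Steps~1.1 and~1.2 of their Appendix~A.1). The two-link case of our
superadditivity inequality is the convexity step in their two-agent example. Our
contribution is the observation that a uniform floor on pay, together with the
one-sided bound for a suitable subsequence of agents, replaces both the sandwich
calculation and the exchange argument.

Ranking agents and securing each one's incentive against the behavior of those
ranked below her is the divide-and-conquer method of \citet{segal2003} and
\citet{winter2004}. Also related are \citet{azrieli2021}, who characterizes
least-cost contracts under which experts monitor one another, and
\citet{dealfaro2016}, who use supervision trees to motivate evaluators. Our proof
uses no result from these papers or from ILZ.

\section{Model}

We restate the model of ILZ and record the facts about it that we use.

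\subsection{Environment}

\paragraph{Agents and tasks.}
The principal, indexed by $0$, is located at $t_0=0$. Agents $1,\dots,n$ have
tasks $\tau=(t_1,\dots,t_n)$, where $0\le t_1\le\cdots\le t_n\le1$. Every
location $t$ has a state $x(t)\in\{A,B\}$. The state $x(0)$ is uniform. Shocks
arrive along the line at Poisson rate $\lambda>0$. At each shock the state is
redrawn uniformly and independently, and between shocks it is constant. Write
$x_i=x(t_i)$ and $\bx=(x_0,\dots,x_n)$.

\paragraph{Information production.}
The principal's signal is $s_0=x_0$. Agent $i$ either works, at cost $c>0$, and
produces $s_i=x_i$, or shirks, at no cost, and produces $s_i=y_i$. The profile
$(y_1,\dots,y_n)\in\{A,B\}^n$ is chosen by a \emph{noisemaker}, whose payoff is
constant. The agents and the noisemaker move simultaneously, without observing
the state.

\paragraph{Contract.}
A contract $w$ pays agent $i$ an amount $w_i(\bs)\ge0$ that may depend on the
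entire signal profile $\bs=(s_0,\dots,s_n)$. Each agent maximizes her expected
payment net of effort cost. When everyone works, the expected payment to agent
$i$ and the total expected payment are
\[
P_i\triangleq\E[w_i(\bx)],\qquad \hat K(w,\tau)\triangleq\sum_{i=1}^nP_i .
\]

\paragraph{Robust contract design.}
A contract \emph{robustly implements effort} (is RIE) if working is the only
action of each agent that survives iterated elimination of strictly dominated
strategies. This is the standard equivalent of requiring effort in every
correlated rationalizable profile. The \emph{incentive cost} $K(\tau)$ is the
infimum of $\hat K(w,\tau)$ over RIE contracts.

\subsection{Two Preliminary Facts}

\paragraph{State distribution.}
Let $k<i$ and $\rho=e^{-\lambda(t_i-t_k)}$. With probability $\rho$ no shock
falls in $(t_k,t_i]$, and $x_i=x_k$. Otherwise $x_i$ is a fresh uniform draw.
Hence
\begin{equation}\label{eq:pair}
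\Pr(x_k=z,\ x_i=z')=
\begin{cases}
(1+\rho)/4&\text{if }z=z',\\
(1-\rho)/4&\text{if }z\ne z'.
\end{cases}
\end{equation}
We also use the Markov property: given $x_k$, the states $(x_0,\dots,x_{k-1})$
are independent of $(x_{k+1},\dots,x_n)$.

\paragraph{Elimination orders.}
A contract is RIE if and only if the agents can be ordered so that
\begin{equation}\tag{IC}\label{eq:IC}
\parbox{0.8\textwidth}{each agent strictly prefers to work whenever all agents
ahead of her in the order work, whatever the remaining agents and the noisemaker
do.}
\end{equation}
Indeed, no noise profile is ever eliminated, and under an RIE contract neither is
working. Ordering agents by the round in which shirking is eliminated, with ties
broken arbitrarily, therefore gives \eqref{eq:IC}. Conversely, under
\eqref{eq:IC} working is a best response to everyone else working and is never
eliminated, and by induction the $m$-th agent eliminates shirking by round $m$.
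We call an order that satisfies \eqref{eq:IC} an \emph{elimination order}.

\section{Optimal Contract}

\subsection{Two Bounds on Individual Pay}

Fix an RIE contract and one of its elimination orders. The first bound applies to
everyone.

\begin{lemma}\label{lem:floor}
Every agent $i$ has $P_i>2c$.
\end{lemma}

The reason is that a shirker's signal is correct half the time. One of the two
constant signals therefore earns at least $P_i/2$, and the other half of $P_i$
must cover the cost of effort.

The second bound applies to an agent who has no credible monitor beyond a given
point.

\begin{lemma}\label{lem:front}
Let $0\le k<n$, and let $i$ be the first of the agents $k+1,\dots,n$ in the
elimination order. Then $P_i>c\,[1+e^{\lambda(t_i-t_k)}]$.
\end{lemma}

This agent must be willing to work when all other agents with index above $k$
shirk. The only useful evidence about her is then $x_k$, so she needs a large
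reward for agreeing with it. She needs that reward whatever the shirkers' signals
happen to be, so she also collects it when they work.

\subsection{A Two-Agent Example}

Let $n=2$. If agent~1 is first in the order, Lemma~\ref{lem:front} with $k=0$ and
with $k=1$ shows that total pay exceeds
\[
c\,[1+e^{\lambda t_1}]+c\,[1+e^{\lambda(t_2-t_1)}],
\]
which is the cost of the chain. If agent~2 is first, we apply
Lemma~\ref{lem:floor} to agent~1 and Lemma~\ref{lem:front} with $k=0$ to agent~2.
Total pay then exceeds $2c+c\,[1+e^{\lambda t_2}]$. This is the cost of the chain
plus
\[
c\,(e^{\lambda t_1}-1)(e^{\lambda(t_2-t_1)}-1)\ge0 .
\]
Starting with the distant agent is so expensive that it would not pay even if the
nearer agent could then be monitored perfectly.

\subsection{Optimal Contract for Any Number of Agents}

For $\epsilon\ge0$, ILZ's chain contract is
\begin{equation}\label{eq:chain}
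w_i^\epsilon(\bs)\triangleq
\bigl(2c\,e^{\lambda(t_i-t_{i-1})}+\epsilon\bigr)\,\mathbf 1\{s_i=s_{i-1}\},
\qquad i=1,\dots,n .
\end{equation}

\begin{proposition}[ILZ, Lemma~2 and Proposition~1]\label{prop:main}
For every $\epsilon>0$, the contract $w^\epsilon$ is RIE. For every positive
sequence $\epsilon_m\to0$,
\begin{equation}\label{eq:main}
K(\tau)=\lim_{m\to\infty}\hat K(w^{\epsilon_m},\tau)=\hat K(w^0,\tau)
=c\sum_{i=1}^n\bigl[1+e^{\lambda(t_i-t_{i-1})}\bigr].
\end{equation}
Moreover, every RIE contract costs strictly more than $K(\tau)$.
\end{proposition}

The proof reads through the elimination order once and marks each agent whose
index is the highest so far. In the order $(2,1,5,3,4)$, for example, it marks
agents 2 and 5. Lemma~\ref{lem:front} applies to the marked agents and
Lemma~\ref{lem:floor} to the rest. Agent~2's premium over $2c$ covers the chain's
premiums on the two links from $t_0$ to $t_2$, and agent~5's covers those on the
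three links from $t_2$ to $t_5$.

\subsection{Monitoring Hierarchies}

The \emph{monitoring structure} of a contract is the directed graph on
$\{0,\dots,n\}$ with an edge $j\to i$, for $j\ne i$, whenever $w_i$ depends on
$s_j$. Such a graph is \emph{hierarchical} if every agent is reachable from the
principal and the agents can be arranged in layers so that each edge into an
agent comes from the principal or from a strictly higher layer. The chain
contract is an example, with agent $i$ alone in layer $i$.

Parts (i) and (ii) of the next result are ILZ's Lemma~1. Part (iii) shows that,
when locations are distinct, every nearly optimal contract secures agents from
left to right.

\begin{corollary}\label{cor:hier}
\begin{enumerate}
\item[(i)] Every hierarchical monitoring structure is induced by some RIE
contract.
\item[(ii)] Every RIE contract costs more than some RIE contract with a
hierarchical monitoring structure.
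\item[(iii)] An RIE contract with an elimination order other than $(1,\dots,n)$
costs more than
\[
K(\tau)+c\min_{1\le j<n}
\bigl(e^{\lambda(t_j-t_{j-1})}-1\bigr)\bigl(e^{\lambda(t_{j+1}-t_j)}-1\bigr).
\]
\end{enumerate}
\end{corollary}

\section{Conclusion}

The chain is optimal because skipping agents is expensive. Securing a distant
agent first may make the agents in between easier to monitor, but their pay
cannot fall below $2c$. The premium for one long link is at least as large as the
total that could be saved on the short links it spans. Since this comparison
grants the skipped agents perfect monitoring, it does not matter how a contract
actually treats them.

\appendix

\section{Appendix: Proofs and Technical Details}

Appendices~\ref{app:floor}--\ref{app:main} contain the whole proof of
Proposition~\ref{prop:main}.

\subsection{Proof of Lemma~\ref{lem:floor}}\label{app:floor}

Apply \eqref{eq:IC} with all other agents working, once for $y_i=A$ and once for
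$y_i=B$, and add the two inequalities:
\[
2(P_i-c)>\E\bigl[w_i(A,\bx_{-i})+w_i(B,\bx_{-i})\bigr]\ge\E[w_i(\bx)]=P_i .
\]
The second inequality holds because one of the two payments is $w_i(\bx)$ and the
other is nonnegative. Hence $P_i>2c$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:front}}\label{app:front}

Let $\rho=e^{-\lambda(t_i-t_k)}$. For $z\in\{A,B\}$ and
$\by=(y_{k+1},\dots,y_n)\in\{A,B\}^{n-k}$, define
\[
f(z,\by)\triangleq\E\bigl[w_i(x_0,\dots,x_k,\by)\mid x_k=z\bigr]\ge0 .
\]
By the Markov property, this expectation is unchanged if we also condition on any
of $x_{k+1},\dots,x_n$.

Fix all coordinates of $\by$ except $y_i$, and write $f(z,y_i)$ for $f(z,\by)$.
Agent $i$'s rewards for agreeing with $x_k$ are
\[
D_A\triangleq f(A,A)-f(A,B),\qquad D_B\triangleq f(B,B)-f(B,A).
\]
Suppose $D_A\le D_B$; otherwise exchange the roles of $A$ and $B$. Let agents
$1,\dots,k$ work, let all other agents except $i$ shirk with the fixed signals,
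and let the noisemaker choose $y_i=B$. Everyone ahead of $i$ in the order has
index at most $k$, so \eqref{eq:IC} applies. Working changes agent $i$'s signal
only when $x_i=A$. Thus, by \eqref{eq:pair},
\[
c<\frac{1+\rho}{4}\,D_A-\frac{1-\rho}{4}\,D_B\le\frac{\rho}{2}\,D_A .
\]
So $D_B\ge D_A>2c/\rho$. Since $f\ge0$, both $f(A,A)$ and $f(B,B)$ exceed
$2c/\rho$.

The fixed coordinates were arbitrary, so $f(z,\by)>2c/\rho$ whenever $y_i=z$.
Therefore
\[
P_i=\E\bigl[f\bigl(x_k,(x_{k+1},\dots,x_n)\bigr)\bigr]
>\frac{2c}{\rho}\Pr(x_i=x_k)=c\Bigl(1+\frac1\rho\Bigr).
\]
\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}

\noindent\textbf{Step 1: Upper bound.}
Let $\epsilon>0$ and $\rho_i=e^{-\lambda(t_i-t_{i-1})}$. If $s_{i-1}=x_{i-1}$,
agent $i$ matches this signal with probability $(1+\rho_i)/2$ when she works and
$1/2$ when she shirks, whatever the noise. Under $w^\epsilon$, working therefore
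raises her expected pay by $(\rho_i/2)(2c/\rho_i+\epsilon)>c$. So $(1,\dots,n)$
satisfies \eqref{eq:IC}, and $w^\epsilon$ is RIE. Its cost is
\[
\hat K(w^\epsilon,\tau)
=\sum_{i=1}^n\frac{1+\rho_i}{2}\Bigl(\frac{2c}{\rho_i}+\epsilon\Bigr),
\]
which converges to $\hat K(w^0,\tau)=c\sum_i(1+1/\rho_i)$ as $\epsilon\to0$.

\medskip\noindent\textbf{Step 2: Lower bound.}
The function $g(d)\triangleq e^{\lambda d}-1$ is superadditive on $[0,\infty)$,
because
\begin{equation}\label{eq:super}
g(d+d')=g(d)+g(d')+g(d)\,g(d').
\end{equation}
Take any RIE contract $w$ and an elimination order. Set $k_0=0$ and, while
$k_{\ell-1}<n$, let $k_\ell$ be the first of the agents $k_{\ell-1}+1,\dots,n$ in
that order. This gives $0=k_0<k_1<\cdots<k_r=n$. By Lemma~\ref{lem:front},
$P_{k_\ell}>2c+c\,g(t_{k_\ell}-t_{k_{\ell-1}})$ for each $\ell\ge1$. By
Lemma~\ref{lem:floor}, every other agent has $P_i>2c$. Hence
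\begin{equation}\label{eq:sum}
\hat K(w,\tau)>2nc+c\sum_{\ell=1}^r g(t_{k_\ell}-t_{k_{\ell-1}})
\ge2nc+c\sum_{i=1}^n g(t_i-t_{i-1})=\hat K(w^0,\tau).
\end{equation}
Together with Step~1, this proves the proposition.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:hier}}

(i) Let $M_i$ be the set of nodes with an edge into agent $i$. It is nonempty
because $i$ is reachable. Take $b>2ce^{\lambda}$ and set
$w_i(\bs)=b\sum_{j\in M_i}\mathbf 1\{s_i=s_j\}$. This contract induces the given
graph. When the agents in higher layers work, working raises agent $i$'s expected
pay by $\frac b2\sum_{j\in M_i}e^{-\lambda|t_i-t_j|}>c$. Listing the agents layer
by layer thus gives \eqref{eq:IC}.

(ii) Any RIE contract costs strictly more than $K(\tau)$, and hence more than
$w^\epsilon$ for small enough $\epsilon>0$.

(iii) If $k_\ell=\ell$ for all $\ell$, the order is $(1,\dots,n)$. For any other
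order, there are $\ell$ and $j$ with $k_{\ell-1}<j<k_\ell$, so the $\ell$-th
stretch contains the links on both sides of agent $j$. By \eqref{eq:super}, the
weak inequality in \eqref{eq:sum} then has slack at least
$c\,g(t_j-t_{j-1})\,g(t_{j+1}-t_j)$.\hfill$\square$

\subsection{The Sandwich Step in the Original Proof}\label{app:sandwich}

Nothing above depends on this subsection. To bound the pay of a sandwiched agent,
Steps~1.2--1.4 of ILZ's Appendix~A.1 keep only the incentive constraints in which
all not-yet-secured agents between her two monitors shirk. The following example
shows that these constraints alone do not give the stated bound.

Let $0<t_1<t_2<t_3$, take the order $(3,2,1)$, and put $\rho=e^{-\lambda t_2}$
and $\sigma=e^{-\lambda(t_3-t_2)}$. The stated bound for agent~2 is
$c\,[1+(1+\rho\sigma)/(\rho+\sigma)]$, which is at least $2c$. The retained
constraints are those in which agent~3 works and agent~1 shirks. Pay agent~2 the
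bonus $b=4c/[\sigma(1-\rho)]$ if $s_1\ne s_0$ and $s_2=s_3$, and nothing
otherwise. For any noise profile, she earns the bonus with probability
$(1+\sigma)/4$ if she works and at most $(1+\rho\sigma)/4$ if she shirks. Working
raises her expected pay by at least $c$, so all retained constraints hold. Yet
when everyone works, her expected pay is at most
$b\Pr(x_1\ne x_0)=b\,(1-e^{-\lambda t_1})/2$, which tends to zero as
$t_1\downarrow0$.

For small $t_1$ this payment rule cannot be part of an RIE contract, by
Lemma~\ref{lem:floor}. The example therefore concerns only the relaxation, and we
make no claim about whether the sandwich bound itself holds for all RIE
contracts. Lemma~\ref{lem:floor} avoids the problem by using the constraints in
which all other agents work.

\end{document}
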